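\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tg}{\tilde g}
\newcommand{\tom}{\tilde\omega}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\epsilon}

\title{The complex Monge-Amp\`ere flow with H\"older data\\ on compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Schauder estimate for the complex Monge-Amp\`ere flow on an
arbitrary compact Hermitian manifold, without assuming any bound on the
derivatives of the solution. The function $F$ in the equation need only be
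$C^{\alpha}$ in space, for some $0<\alpha<1$, and bounded measurable in time.
We show that the evolving metric can neither blow up nor degenerate, and that
it is $C^{\alpha,\alpha/2}$ at positive times. Boundedness in time cannot be
replaced by $L^p$ for any finite $p$. As an application, the flow with such $F$
has a unique solution, $C^{2,\alpha}$ in space at positive times, starting from
any continuous potential.
\end{abstract}

\section{Introduction}

We study the regularity of the complex Monge-Amp\`ere flow when its data are not
differentiable. Let $(M,\omega)$ be a compact Hermitian manifold of complex
dimension $n$, and let $\omega_t$, $0\le t\le T$, be a smooth family of Hermitian
metrics. Given a real function $F$ on $M\times[0,T]$, the flow is
\begin{equation}\label{flow}
\left\{\begin{array}{l}
\dot\phi=\log\dfrac{\tom^n}{\omega^n}-F,\\[6pt]
\tom=\omega_t+\ddb\phi>0,\\[2pt]
\phi(\cdot,0)=\phi_0 .
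\end{array}\right.
\end{equation}
In holomorphic coordinates, $g_{i\bar j}$ and
$\tg_{i\bar j}=g_{i\bar j}+\phi_{i\bar j}$ denote the components of $\omega_t$
and $\tom$. We also write
\[
\lambda=\tr_\omega\tom,\qquad S=\tr_{\tom}\omega,\qquad
V=\log\frac{\tom^n}{\omega^n},\qquad
\tilde\triangle=\tg^{i\bar j}\partial_i\partial_{\bar j},\qquad
L=\partial_t-\tilde\triangle .
\]

Equation (\ref{flow}) includes the K\"ahler-Ricci flow and the Chern-Ricci flow.
For smooth data the theory is due to Cao \cite{Ca} in the K\"ahler case, and to
Gill \cite{Gi} and Tosatti-Weinkove \cite{TW} in the Hermitian case. When $F$ is
smooth, the flow also smooths rough initial potentials; see
\cite{SoT,SzT,GZ,To}.

When $F$ is not smooth, there are weak solutions. Eyssidieux-Guedj-Zeriahi
\cite{EGZ} developed a viscosity theory and Guedj-Lu-Zeriahi \cite{GLZ} a
pluripotential theory; see \cite{Da,Ka} for extensions. These theories do not
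give second derivatives when $F$ is only H\"older continuous.

For the elliptic equation $\tom^n=e^F\omega^n$, Chen-He \cite{CH} proved the
Laplacian estimate on K\"ahler manifolds for $F\in W^{1,q}$, $q>2n$, and Chu
\cite{Ch1} extended it to a class of Hermitian manifolds. Once the Laplacian is
bounded, H\"older continuity of $F$ gives H\"older continuity of the metric
\cite{TWWY}. Chu \cite{Ch2} proved a parabolic version of the last result, which
also takes bounds on the derivatives of the solution as a hypothesis.

For uniformly parabolic equations much less is needed. H\"older continuity of the
data in space gives H\"older continuity of the second spatial derivatives, even
if the data are only bounded in time. This is due to Brandt \cite{Br} for linear
equations (see also \cite{Lo}), and we refer to Tian-Wang \cite{TiW} for fully
nonlinear ones. It is natural to ask whether (\ref{flow}), which is not uniformly
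parabolic, has such a Schauder theory. To our knowledge this was not known even
for $F$ H\"older continuous in both space and time. Our main estimate gives a
positive answer.

\begin{theorem}\label{main1}
Let $0<\alpha<1$ and $0<\tau<T$. Let $\phi$ be a smooth solution of (\ref{flow})
on $M\times[0,T]$ with
\[
\|\phi_0\|_{L^\infty(M)}+\sup_{0\le t\le T}\|F(\cdot,t)\|_{C^\alpha(M)}\le K .
\]
Then on $M\times[\tau,T]$ we have
\begin{equation}\label{est}
C^{-1}\omega\le\tom\le C\omega,\qquad |\dot\phi|\le C,\qquad
\|\nabla^2\phi\|_{C^{\alpha,\alpha/2}}\le C,
\end{equation}
where $C=C(K,\alpha,\tau,T,M,\omega,\{\omega_t\})$.
\end{theorem}

\begin{remark}
The constant does not depend on any modulus of continuity of $F$ in $t$. The
supremum over $t$ cannot be replaced by an $L^p$ norm with $p<\infty$; see
Example \ref{ex}.
\end{remark}

There are two difficulties. The first is that the equation cannot be
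differentiated in space. We replace $\tg_{e\bar e}$ by the difference between a
Poisson integral of $\phi$ over a small circle and the value of $\phi$ at a
marked point inside it. At the maximum of a suitable test function, moving the
marked point and dilating the circle show that $\tg$ varies along the disc. The
strict concavity of $\log\det$ then outweighs the oscillation of $F$. Finite
differences were used for the complex Monge-Amp\`ere equation by Bedford-Taylor
\cite{BT}. The gain from a slightly concave penalty is an idea of Ishii-Lions
\cite{IL}, and the holomorphic variation of the radius comes from Kiselman
\cite{Ki} and Demailly \cite{De}. As in Chu \cite{Ch1}, gradient terms are
absorbed by interpolation, so no separate gradient estimate is needed. Chu-Liu
\cite{CL} combine such an interpolation with a modulus of continuity, as we do.

The second difficulty has no elliptic counterpart. The volume form
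$\tom^n=e^{\dot\phi+F}\omega^n$ is not prescribed, so an upper bound for $\tom$
does not prevent it from degenerating. The usual lower bound for $\dot\phi$ uses
$\partial_tF$, which we do not control. We compare the averages of $V$ over time
intervals of lengths $h$ and $2h$, using the changes of the time variable that
underlie semiconcavity estimates of Aronson-B\'enilan type \cite{AB,GLZ}. Each
doubling of $h$ costs a small constant, but only $O(\sup|\dot\phi|)$ doublings
matter. The total loss can therefore be absorbed.

Theorem \ref{main1} leads to the following existence and regularity theorem.

\begin{theorem}\label{main2}
Let $0<\alpha<1$, let $F$ be measurable on $M\times[0,T]$ with
$\sup_t\|F(\cdot,t)\|_{C^\alpha(M)}<\infty$, and let $\phi_0$ be a continuous
$\omega_0$-plurisubharmonic function. Then there is a unique
$\phi\in C^0(M\times[0,T])$ with $\phi(\cdot,0)=\phi_0$ such that
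$\nabla^2\phi$ is continuous and $\tom>0$ on $M\times(0,T]$, and
\begin{equation}\label{integrated}
\phi(x,t')-\phi(x,t)=\int_t^{t'}(V-F)(x,s)\,ds
\qquad(x\in M,\ 0<t<t'\le T).
\end{equation}
It satisfies (\ref{est}) for every $\tau>0$. If moreover
$F\in C^{\alpha,\alpha/2}$, then
$\phi\in C^{2+\alpha,1+\alpha/2}(M\times[\tau,T])$.
\end{theorem}

\section{Some preliminary estimates}

We use the standard existence theorem for smooth data (see \cite{Ca,Gi,TW,To}).

\begin{theorem}\label{smooth}
If $F$ and $\phi_0$ are smooth and $\omega_0+\ddb\phi_0>0$, then (\ref{flow}) has
a unique smooth solution on $M\times[0,T]$.
\end{theorem}

Put $T'=T+1$ and extend $\omega_t$ to a smooth family of Hermitian metrics on
$[0,T']$. Extend $F$ smoothly to $[0,T']$, increasing $K$ by at most $1$. To do
this, extend slightly beyond $T$ and then reparametrize time. By Theorem
\ref{smooth}, we may assume until the end of the proof of Theorem \ref{main1}
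that $\phi$ is a smooth solution on $M\times[0,T']$. A constant is called
\emph{uniform} if it depends only on the quantities listed in Theorem
\ref{main1}. The letter $C$ and the symbol $O(\cdot)$ refer to uniform constants.

Every point of $M$ is the center of a coordinate ball $\{|z|<3\}$ in which the
matrices of $\omega$ and $\omega_t$ lie between $C_0^{-1}I$ and $C_0I$ and have
uniformly bounded derivatives. We use only such charts. In them the equation is
\begin{equation}\label{local}
\dot\phi=\log\det\tg-f,
\end{equation}
where $f-F$ is a smooth function of $z$ with uniform bounds. For a constant vector
$v$ we write $\tg_{v\bar v}=\tg_{i\bar j}v^i\bar v^j$. At each point,
$\tg_{e\bar e}\le C_0\lambda$ for all Euclidean unit vectors $e$, and
$\tg_{e\bar e}\ge\lambda/(nC_0)$ for some $e$. We fix
\[
B=T'\log(2nC_0^2)+3 .
\]

Mollifying in space with a fixed partition of unity gives smooth functions
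$F_\rho$, $0<\rho\le\frac12$, such that for every $t$
\begin{equation}\label{moll}
\|F-F_\rho\|_{L^\infty(M)}\le C\rho^\alpha,\qquad
\|F_\rho\|_{C^\alpha(M)}\le C,\qquad \|F_\rho\|_{C^2(M)}\le C\rho^{-2}.
\end{equation}

\begin{lemma}\label{comp}
If $\phi,\phi'$ are smooth solutions with data $(F,\phi_0)$ and $(F',\phi_0')$,
then
\[
\|(\phi-\phi')(\cdot,t)\|_{L^\infty}\le\|\phi_0-\phi_0'\|_{L^\infty}
+\int_0^t\|(F-F')(\cdot,s)\|_{L^\infty}\,ds .
\]
In particular $|\phi|\le C$.
\end{lemma}

\begin{proof}
At a spatial maximum of $\phi-\phi'$ we have $\tom\le\tom'$, so
$\dot\phi-\dot\phi'\le F'-F$ there. The inequality follows from the maximum
principle and symmetry. For the last claim take $\phi'=0$ and
$F'=\log(\omega_t^n/\omega^n)$.
\end{proof}

\begin{lemma}\label{Lphi}
There is a uniform $c_0>0$ such that $L\phi\ge\log^+\lambda+c_0S-C$.
\end{lemma}

\begin{proof}
Choose $c_0$ with $\omega_t\ge2c_0\omega$, and let $\mu_i$ be the eigenvalues of
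$\tom$ with respect to $\omega$. Then
\[
L\phi=V-F-n+\tr_{\tom}\omega_t\ge
\sum_i\Big(\log\mu_i+\frac{c_0}{\mu_i}\Big)+c_0S-C,
\]
and $\log\mu+c_0/\mu\ge\log^+\mu-C$ for all $\mu>0$.
\end{proof}

The next lemma is the usual smoothing estimate (compare \cite{SoT,SzT,To}). We
prove it because we need its dependence on $F$.

\begin{lemma}\label{C2data}
If $\sup_t\|F(\cdot,t)\|_{C^2(M)}\le K_2$ with $K_2\ge2$, then
$t\log\lambda\le C\log K_2$.
\end{lemma}

\begin{proof}
Let $A\ge2$ be a uniform constant to be chosen, and let $Q$ be the maximum of
$t\log\lambda-A\phi$ on $M\times[0,T']$. Suppose that $Q/\log K_2$ is large,
depending on $A$. Take a chart centered at a maximum point, and a unit vector $e$
with $\tg_{e\bar e}\ge\lambda/(nC_0)$ at that point. Put
\[
H=\tg_{e\bar e},\qquad \Phi=t\log H-A\phi-B|z|^2
\quad\text{on }\{|z|\le1\}\times[0,T'].
\]
Then $\max\Phi\ge Q-T'\log(nC_0)$, while $\Phi\le Q+T'\log C_0-B$ on $|z|=1$. So
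the maximum of $\Phi$ is attained where $|z|<1$. We compute at that point.

There $t\log H\ge Q-CA$, and $t\log\lambda\le Q+CA$ on all of $M$. Hence $t>0$,
$H$ is large, $H\ge K_2$, $1/t\le\log H$, and $\lambda(\cdot,t)\le H^{3/2}$.
Lemma \ref{interp} with $\beta=0$ gives $|\nabla\phi|\le CH^{3/4}$. Since
$\partial\Phi=0$,
\[
|\partial H|/H\le CAH^{3/4}\log H\le H .
\]
Applying $\partial_e\partial_{\bar e}$ to (\ref{local}) gives
$LH\le C(S+K_2)-|\partial_e\tg|_{\tg}^2$. We have
$\partial_e\tg_{i\bar e}=\partial_iH+O(1)$, so the Cauchy-Schwarz inequality gives
\[
|\partial_e\tg|^2_{\tg}\ge H^{-1}\big(|\partial H|^2_{\tg}-C|\partial H|S\big).
\]
Therefore $L\log H\le C(S+1)$, with $C$ independent of $A$. By Lemma \ref{Lphi},
\[
0\le L\Phi\le\log H+C(S+1)-A(\log\lambda+c_0S-C).
\]
Choose $A$ so that the coefficient of $S$ is negative. As $\lambda\ge H/C_0$ and
$A\ge2$, this bounds $H$, a contradiction. Thus $Q\le C\log K_2$.
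\end{proof}

\begin{lemma}\label{holder}
There is a uniform $\beta\in(0,1)$ such that
$\|\phi(\cdot,t)\|_{C^\beta(M)}\le C$ for $\tau/4\le t\le T'$.
\end{lemma}

\begin{proof}
Let $\phi^\rho$ be the solution with data $(F_\rho,\phi_0)$. By (\ref{moll}) and
Lemma \ref{comp}, $|\phi-\phi^\rho|\le C\rho^\alpha$. By Lemmas \ref{C2data} and
\ref{interp}, $|\nabla\phi^\rho|\le C\rho^{-k}$ for $t\ge\tau/4$, with a uniform
$k\ge1$. Hence
\[
|\phi(x,t)-\phi(x',t)|\le C\rho^\alpha+C\rho^{-k}d(x,x').
\]
For nearby points take $\rho^{\alpha+k}=d(x,x')$. This gives the claim with
$\beta=\alpha/(\alpha+k)$.
\end{proof}

\section{The Laplacian estimate}

The aim of this section is the following upper bound.

\begin{theorem}\label{lap}
We have $\tom\le C\omega$ on $M\times[\tau/2,T']$.
\end{theorem}

With $\beta$ as in Lemma \ref{holder}, define uniform constants $\theta$,
$\gamma$ and $A$ by
\[
\frac1{2-\beta}=\frac12+4\theta,\qquad \gamma=\frac14\min(\alpha,\theta),\qquad
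A=\max\Big(2,\frac{(B+T')C_0}{c_0}\Big).
\]
Note that $0<\theta<\frac18$. Put $\sigma=t-\tau/4$ and
\[
Q=\max_{M\times[\tau/4,T']}(\sigma\log\lambda-A\phi).
\]
It is enough to bound $Q$. \emph{In the rest of this section we assume that $Q$
exceeds a sufficiently large uniform constant}, and we derive a contradiction. We
work in a chart centered at a point of $M$ where $Q$ is attained.

For $\zeta$ in the open unit disc put $s=1-|\zeta|^2$. Let $\E$ denote the average
over $|\eta|=1$ with respect to the harmonic measure
$s|\eta-\zeta|^{-2}\,|d\eta|/2\pi$, and put $u=\eta-\zeta$. Then
\begin{equation}\label{moments}
\E u=0,\qquad \E|u|^2=s,\qquad |u|\le2 .
\end{equation}
For $|y|\le1$ and $v=re$, with $|e|=1$ and $0<r\le\frac14$, define at each time
\begin{equation}\label{defN}
N=\E\,\phi(y+uv)-\phi(y)+s\,g_{v\bar v}(y),\qquad H=\frac{N}{sr^2}.
\end{equation}
By Lemma \ref{disc}, $H$ is a smooth function of $(y,r,e,\zeta,t)$ up to $r=0$ and
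up to $|\zeta|=1$, and $H=\tg_{e\bar e}(y)$ when $r=0$. Our test function is
\[
\Phi=\sigma(\log^+H+b)-A\phi(y)-B|y|^2,\qquad
b=\kappa\Big(\frac{10}\gamma+\sqrt s\Big),\qquad\kappa=r^\gamma .
\]
It is continuous on the compact set where $|y|\le1$, $0\le r\le\frac14$, $|e|=1$,
$|\zeta|\le1$ and $\tau/4\le t\le T'$. From now on $(y,r,e,\zeta,t)$ is a maximum
point of $\Phi$, and all quantities are evaluated at this time $t$.

\begin{lemma}\label{location}
At the maximum point, $\sigma>0$, $|y|<1$, $|\zeta|<1$ and
$0<r\le H^{-1/2-\theta}$. Moreover $H\ge e^{(Q-C)/T'}$, so $H$ is large and
$\kappa$ is small. We have
\begin{equation}\label{upper}
\tg_{e\bar e}(y)\le e^bH,
\end{equation}
and the function $\psi(z)=(A\phi(z)+B|z|^2)/\sigma$ satisfies
\begin{equation}\label{psi}
|\partial\psi(y)|\le H^{1/2},\qquad rH^{1/2}\le\kappa^4,\qquad
\psi_{v\bar v}(y)\le\kappa^4 .
\end{equation}
\end{lemma}

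\begin{proof}
Evaluating $\Phi$ at the center of the chart with $r=0$ gives
\begin{equation}\label{maxlower}
\max\Phi\ge Q-T'\log(nC_0).
\end{equation}
Thus $\sigma\log H\ge Q-C$, while $\sigma\log\lambda\le Q+C$ on $M$. It follows
that $\sigma>0$, $H\ge e^{(Q-C)/T'}$, $1/\sigma\le\log H$, and
$\lambda(\cdot,t)\le H^{1+\theta}$.

Apply Lemma \ref{interp} with $\Lambda=H^{1+\theta}$. The radius $R$ in that lemma
is at most $H^{-1/2-4\theta}$. Hence
\[
|\nabla\phi|\le CH^{1/2-3\theta},\qquad [\nabla\phi]_{1/2}\le CH^{3/4-\theta}.
\]
By Lemma \ref{disc}, $H\le C_0+CH^{3/4-\theta}r^{-1/2}$ if $r>0$. So in all cases
$r\le CH^{-1/2-2\theta}\le H^{-1/2-\theta}$.

We cannot have $r=0$, because increasing $r$ from $0$ changes $\log H$ at a finite
rate and increases $b$ at an infinite rate. In the same way the term
$\kappa\sqrt s$ rules out $|\zeta|=1$.

By Lemma \ref{disc} there is a point $z$ with $|z-y|\le2r$ and
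$H\le2C_0\lambda(z)$. Since $r$ is small, $\sigma b\le1$, and
$A|\phi(z)-\phi(y)|\le1$ by Lemma \ref{holder}. So
\[
\max\Phi\le Q+T'\log(2C_0)+2-B|y|^2 .
\]
Together with (\ref{maxlower}) and the choice of $B$, this gives $|y|<1$.

Comparing $\Phi$ with its value at the same $y,e,t$ and $r=0$ gives (\ref{upper}).
Therefore
\[
|\partial\psi(y)|\le CH^{1/2-3\theta}\log H\le H^{1/2},\qquad
\psi_{v\bar v}(y)\le Cr^2H\log H\le r^2H^{1+\theta}.
\]
Finally $H\le r^{-2/(1+2\theta)}$, so $rH^{1/2}$ and $r^2H^{1+\theta}$ are both at
most $r^{2\theta/(1+2\theta)}\le r^\theta\le\kappa^4$.
\end{proof}

Let primes denote the quantities attached to a nearby triple $(y',v',\zeta')$ at
the same time. The maximality of $\Phi$ says that
\begin{equation}\label{touch}
N'\le H\,s'r'^2\exp\big(b-b'+\psi(y')-\psi(y)\big),
\end{equation}
with equality at $(y,v,\zeta)$. We compare the second derivatives of the two sides
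along three families. The first two show that $\tg_{e\bar e}$ is smaller on the
circle than at the marked point.

\begin{lemma}\label{deficit}
There is a uniform $s_0>0$ such that $s\ge s_0$, and
\begin{equation}\label{def}
\E\big[|u|^2\,\tg_{e\bar e}(y+uv)\big]\le(1-\kappa)\,s\,\tg_{e\bar e}(y).
\end{equation}
\end{lemma}

\begin{proof}
First keep the circle fixed and move the marked point. That is, take $v'=v$ and
$y'=y+(\zeta'-\zeta)v$. The first term of $N'$ is a Poisson integral, so it is
harmonic in $\zeta'$. Hence
\[
\partial_{\zeta'}\partial_{\bar\zeta'}N'=-r^2\tg_{e\bar e}(y)+O(r^3)
\quad\text{at }\zeta'=\zeta .
\]
The right side of (\ref{touch}) is $Hr^2w\,e^{\psi(y')-\psi(y)}$, where
$w=s'e^{-\kappa(\sqrt{s'}-\sqrt s)}$. At $\zeta'=\zeta$ we have $0<w\le1$,
$|w_{\zeta'}|\le1$, and
\[
-w_{\zeta'\bar\zeta'}=1-\frac{\kappa\sqrt s}2
+(1-s)\Big(\frac{3\kappa}{4\sqrt s}-\frac{\kappa^2}4\Big)
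\ge1+\frac{3\kappa}{4\sqrt s}-2\kappa .
\]
By (\ref{psi}), the terms containing derivatives of $\psi$ contribute at most
$C\kappa^4Hr^2$. We obtain
\begin{equation}\label{center}
\tg_{e\bar e}(y)\ge H\Big(1+\frac{3\kappa}{4\sqrt s}-3\kappa\Big).
\end{equation}
By (\ref{upper}) the left side is at most $H(1+C\kappa)$. This proves $s\ge s_0$.

Next keep $y$ and $\zeta$ fixed and take $v'=\exp(a)v$ with $a\in\mathbb C$ small.
At $a=0$, by (\ref{moments}),
\[
\partial_a\partial_{\bar a}N'=r^2\,\E\big[|u|^2\tg_{e\bar e}(y+uv)\big]+O(sr^3).
\]
The right side of (\ref{touch}) is
$Hsr^2\exp\big(2\operatorname{Re}a+b-b\exp(\gamma\operatorname{Re}a)\big)$. Its
$\partial_a\partial_{\bar a}$ derivative at $a=0$ is
\[
\tfrac14Hsr^2\big((2-\gamma b)^2-\gamma^2b\big)\le Hsr^2\Big(1-\frac{\gamma b}2\Big)
\le Hsr^2(1-5\kappa).
\]
Thus the left side of (\ref{def}) is at most $sH(1-4\kappa)$. Since
$1-4\kappa\le(1-\kappa)(1-3\kappa)$, (\ref{def}) follows from (\ref{center}).
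\end{proof}

The third family translates the disc, and here we use the equation.

\begin{proof}[Proof of Theorem \ref{lap}]
Define a complex linear form on $\mathbb C^n$ by
$\ell=-(1-\gamma b/2)^{-1}\partial\psi(y)$. By (\ref{psi}),
\begin{equation}\label{ell}
|\ell|\le2H^{1/2},\qquad r|\ell|\le2\kappa^4 .
\end{equation}
For small $\xi\in\mathbb C^n$ take $y'=y+\xi$, $v'=(1+\ell(\xi))v$ and
$\zeta'=\zeta$. Up to a constant, the logarithm of the right side of (\ref{touch})
is
\[
\log|1+\ell(\xi)|^2-b|1+\ell(\xi)|^\gamma+\psi(y+\xi).
\]
Its differential vanishes at $\xi=0$, by the choice of $\ell$. The first term is
pluriharmonic and the second is plurisuperharmonic. So the complex Hessian of the
right side of (\ref{touch}) at $\xi=0$ is at most $N(\psi_{i\bar j}(y))$.

For the left side, write $y'+uv'=y+uv+P_u\xi$, where $P_u\xi=\xi+u\ell(\xi)v$. By
Taylor's formula, (\ref{moments}) and $r|\ell|\le1$,
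\[
\E\big[g_{P_u\xi\,\overline{P_u\xi}}(y+uv)\big]-g_{\xi\bar\xi}(y)
=s\,g_{v\bar v}(y)|\ell(\xi)|^2+O\big(sr^2(1+|\ell|)|\xi|^2\big).
\]
The Levi form at $\xi=0$ of the last term of $N'$, which is
$s|1+\ell(\xi)|^2g_{v\bar v}(y+\xi)$, has the same expansion. By (\ref{ell}) the
errors are $O(NH^{-1/2}|\xi|^2)$. Let $X=\tg(y)$, and let $Y_u$ be the pullback of
the Hermitian form $\tg(y+uv)$ by $P_u$. As $H$ is large, we conclude that
\[
\E Y_u-X\le N\big((\psi_{i\bar j}(y))+I\big).
\]
Taking the trace with respect to $X$ gives
\begin{equation}\label{space}
\E\tr(X^{-1}Y_u)-n\le\frac N\sigma\Big(A\tilde\triangle\phi+(B+T')C_0S\Big),
\end{equation}
where the right side is evaluated at $y$.

We also have $\partial_t\Phi\ge0$, that is,
\begin{equation}\label{time}
\partial_tN\ge\frac N\sigma\big(A\dot\phi(y)-\log H-b\big).
\end{equation}
Now $\det P_u=1+u\ell(v)$ is holomorphic in $\eta$ and has no zero in the closed
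unit disc, so $\E\log|\det P_u|^2=0$. By (\ref{local}) and the H\"older bound for
$f(\cdot,t)$,
\[
\partial_tN=\E\log\det(X^{-1}Y_u)+O(r^\alpha).
\]
Put $D_u=\tr(X^{-1}Y_u)-n-\log\det(X^{-1}Y_u)$. Subtracting (\ref{time}) from
(\ref{space}), we find
\[
\E D_u\le\frac N\sigma\Big(-AL\phi+(B+T')C_0S+\log H+b\Big)+Cr^\alpha .
\]
By (\ref{center}), $\lambda(y)\ge H/(2C_0)$. By Lemma \ref{Lphi} and the choice of
$A$, the bracket is at most $(1-A)\log H+C$, which is negative. Hence
\begin{equation}\label{Dupper}
\E D_u\le Cr^\alpha\le C\kappa^4 .
\end{equation}

To bound $D_u$ from below, let $q_u=Y_u(e,\bar e)/X(e,\bar e)$. This is a convex
combination of the eigenvalues of $X^{-1}Y_u$. The function $q-1-\log q$ is convex
and nonnegative, so
\[
D_u\ge q_u-1-\log q_u\ge\tfrac12(1-q_u)_+^2 .
\]
Since $P_ue=(1+u\ell(v))e$, (\ref{def}) and (\ref{ell}) give
\[
\E\big[|u|^2q_u\big]\le(1+C\kappa^4)(1-\kappa)s\le(1-\kappa/2)s .
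\]
By (\ref{moments}) this implies $\E(1-q_u)_+\ge\kappa s/8$. Therefore
$\E D_u\ge s_0^2\kappa^2/128$. As $\kappa$ is small and positive, this contradicts
(\ref{Dupper}). So $Q\le C$, and the theorem follows.
\end{proof}

\section{The lower bound of the metric}

In this section all times lie in $[\tau/2,T']$. By Theorem \ref{lap},
\begin{equation}\label{Sbound}
\dot\phi\le C,\qquad S\le n\lambda^{n-1}e^{-V}\le Ce^{-\dot\phi}.
\end{equation}
It remains to bound $\dot\phi$ from below.

Let $m=4/\alpha$ and $0<\ep\le\frac12$. By (\ref{moll}) we can choose
$\rho=\rho(\ep)$ so that
\[
|F-F_\rho|\le\ep^2,\qquad
-J_\ep\,\omega\le\ddb F_\rho-\partial_t\omega_t\le J_\ep\,\omega,\qquad
J_\ep=C_1\ep^{-m},
\]
with $C_1$ uniform. The function $\chi=\phi+\int_0^tF_\rho\,ds$ then satisfies
\begin{equation}\label{chi}
|\dot\chi-V|\le\ep^2 .
\end{equation}

\begin{lemma}\label{timechange}
Let $\vartheta(t)$ be an affine function with slope $c\in(0,2]$, and let
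$w(x,t)=\chi(x,\vartheta(t))-\chi(x,t)$. Then
\[
Lw\le(c-1)V+n(c-1)^2+3\ep^2+J_\ep|\vartheta(t)-t|\,S,
\]
where $L$, $V$ and $S$ are taken at time $t$.
\end{lemma}

\begin{proof}
By (\ref{chi}), $\partial_tw\le cV(\vartheta)-V(t)+3\ep^2$. By the definition of
$J_\ep$,
\[
\ddb w\ge\tom(\vartheta)-\tom(t)-J_\ep|\vartheta-t|\,\omega .
\]
Apply the inequality $\mu\ge c(\log\mu+1-\log c)$ to the eigenvalues of
$\tom(\vartheta)$ with respect to $\tom(t)$. This gives
\[
\tilde\triangle w\ge c\big(V(\vartheta)-V(t)\big)-n(1-c+c\log c)
-J_\ep|\vartheta-t|\,S .
\]
The lemma follows, since $1-c+c\log c\le(c-1)^2$.
\end{proof}

For a closed interval $I$, let $I^d$ be its closed $d$-neighborhood and put
$\Lambda(I)=\max_{M\times I}|\dot\phi|$.

\begin{lemma}\label{absorb}
If $0<d\le1$ and $I^d\subset[\tau/2,T']$, then
\[
\Lambda(I)\le\tfrac12\Lambda(I^d)+Cd^{-2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. Choice of parameters.} Write $\Lambda=\Lambda(I^d)$. We will fix a
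small uniform $\ep_0\le\frac12$ at the end. The constants $C_2,C_3,C_4$ below do
not depend on it. In this proof we put
\[
A=3J_{\ep_0}/c_0,\qquad h_0=\delta d^2,
\]
where $\delta>0$ is small depending on $\ep_0$ and the uniform data. We may assume
that $\Lambda\ge1+\sup|F|+A\sup|\phi|$, since otherwise there is nothing to prove.

By Lemma \ref{Lphi} and (\ref{Sbound}), on $M\times I^d$ we have
\[
3J_{\ep_0}S-AL\phi\le CA,\qquad
3J_\ep S-AL\phi\le C_2\ep^{-m}e^\Lambda\quad(0<\ep\le\ep_0),
\]
with $C_2\ge1$. In the second inequality we used $A\le3J_\ep/c_0$. For
$0<h\le h_0$ define
\[
\ep(h)=\min\Big(\ep_0,\ (C_2e^\Lambda h)^{1/(m+2)}\Big).
\]
If $\delta$ is small, then in both cases $\ep=\ep(h)$ satisfies
\begin{equation}\label{param}
h\,(3J_\ep S-AL\phi)\le\ep^2\ \text{ on }M\times I^d,\qquad
\frac h\ep\le h^{3/4}\le\frac{\sqrt h}5,\qquad Ah\le h^{1/4}.
\end{equation}

\emph{Step 2. Doubling the time scale.} Define
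\[
U_h(x,t)=-\frac1h\int_{t-h}^tV(x,s)\,ds-A\phi(x,t).
\]
Then $|U_h|\le2\Lambda$ whenever $[t-h,t]\subset I^d$. We claim that for
$h\le h_0$ and any closed interval $G\subset I^{d/2}$,
\begin{equation}\label{double}
\max_{M\times G}U_h\le\max_{M\times G^{2\sqrt h}}U_{2h}+C_3\ep(h)+4\Lambda h^{1/4}.
\end{equation}
All times used below lie in $I^d$, because $\delta$ is small.

Let $(x_*,t_*)$ maximize $U_h-5\Lambda h^{-1/2}\operatorname{dist}(t,G)$ on
$M\times G^{\sqrt h}$. Then $U_h(x_*,t_*)\ge\max_{M\times G}U_h$ and
$\operatorname{dist}(t_*,G)\le\frac45\sqrt h$. Put $\ep=\ep(h)$ and
$t_1=t_*-h/\ep$. By (\ref{param}), $t_1\in G^{\sqrt h}$, and so
\begin{equation}\label{nearmax}
\max_MU_h(\cdot,t_1)\le U_h(x_*,t_*)+5\Lambda h^{1/4}.
\end{equation}

On $[t_1,t_*]$ let $w_0,w_+,w_-$ be the functions of Lemma \ref{timechange} for
\[
\vartheta_0(t)=t-h,\qquad\vartheta_\pm(t)=t\pm\ep(t-t_1).
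\]
In each case $|\vartheta(t)-t|\le h$. When we add the three inequalities, the
terms $\pm\ep V$ cancel. By (\ref{param}), the function $W=w_0+w_++w_--Ah\phi$
therefore satisfies $LW\le(2n+10)\ep^2$. The maximum principle gives
\begin{equation}\label{Wmax}
W(x_*,t_*)\le\max_MW(\cdot,t_1)+(2n+10)\ep h .
\end{equation}
At time $t_1$ we have $w_\pm=0$, so $|W/h-U_h|\le\ep^2$ by (\ref{chi}). At time
$t_*$ we have $\vartheta_\pm=t_*\pm h$. Hence
$|W/h-U_h-Z|\le3\ep^2$ at $(x_*,t_*)$, where
\[
Z=\frac1h\int_{t_*}^{t_*+h}V(x_*,s)\,ds-\frac1h\int_{t_*-h}^{t_*}V(x_*,s)\,ds .
\]
Thus (\ref{nearmax}) and (\ref{Wmax}) give $Z\le5\Lambda h^{1/4}+C_3\ep$, with
$C_3=2n+14$. Finally,
\[
U_{2h}(x_*,t_*+h)=U_h(x_*,t_*)-\frac Z2-A\big(\phi(x_*,t_*+h)-\phi(x_*,t_*)\big),
\]
and the last term has absolute value at most $Ah\Lambda\le\Lambda h^{1/4}$. This
proves (\ref{double}).

\emph{Step 3. Summation.} Let $h_j=2^{-j}h_0$. Apply (\ref{double}) with
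$h=h_k,h_{k-1},\dots,h_1$ in turn, starting from $G=I$. The interval grows by at
most $\sum_{j\ge1}2\sqrt{h_j}\le5\sqrt{h_0}\le d/2$ on each side. As $k\to\infty$,
$U_{h_k}$ converges uniformly to $-V-A\phi$. At the other end, $V=\dot\phi+F$
gives $U_{h_0}\le C/h_0+CA$. Therefore
\begin{equation}\label{sum}
\max_{M\times I}(-V-A\phi)\le\frac C{h_0}+CA+C_3\sum_{j\ge1}\ep(h_j)
+4\Lambda\sum_{j\ge1}h_j^{1/4}.
\end{equation}
We have $\ep(h_j)=\ep_0$ only if $2^j\le C_2e^\Lambda\ep_0^{-m-2}$. The remaining
terms $\ep(h_j)$ are less than $\ep_0$ and decrease with ratio $2^{-1/(m+2)}$.
Hence
\[
C_3\sum_{j\ge1}\ep(h_j)\le C_4\,\ep_0\big(\Lambda+|\log\ep_0|\big).
\]
Now fix $\ep_0$ with $C_4\ep_0\le\frac14$. Then fix $\delta$ so small that the
earlier requirements hold and the last term of (\ref{sum}) is at most $\Lambda/4$.
We obtain $-\dot\phi\le\frac12\Lambda+Cd^{-2}$ on $M\times I$. Together with
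(\ref{Sbound}), this proves the lemma.
\end{proof}

\begin{theorem}\label{lower}
On $M\times[\tau,T]$ we have $|\dot\phi|\le C$ and
$C^{-1}\omega\le\tom\le C\omega$.
\end{theorem}

\begin{proof}
Let $d_k=\frac18\min(\tau,1)(\frac34)^k$, $I_0=[\tau,T]$ and $I_{k+1}=I_k^{d_k}$.
All these intervals lie in $[\tau/2,T']$. By Lemma \ref{absorb},
\[
\Lambda(I_0)\le2^{-k}\Lambda([\tau/2,T'])+C\sum_{j<k}(8/9)^j .
\]
The first term tends to $0$ as $k\to\infty$, because $\phi$ is smooth. So
$|\dot\phi|\le C$ on $M\times[\tau,T]$, and $S\le C$ by (\ref{Sbound}).
\end{proof}

\section{The H\"older estimate of the metric and the solution of the flow}

The equation is now uniformly parabolic, and we can use two known estimates. In
both, $u$ is a bounded smooth function on a backward parabolic cylinder in
$\mathbb R^{2n}\times\mathbb R$ with top center $(0,0)$. The bounds depend only on
the cylinder, $\nu$, $\sup|u|$ and the constants in the hypotheses.

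\begin{theorem}[Wang \cite{Wa}]\label{wang}
Let $\mathcal G$ be a concave, uniformly elliptic function of the real Hessian,
with $|\mathcal G(0)|\le C$. There is $\nu_0\in(0,1)$, depending only on $n$ and
the ellipticity constants, with the following property. If $0<\nu<\nu_0$ and
$|\dot u-\mathcal G(D^2u)|\le C(|z|^2+|t|)^{\nu/2}$, then there is a polynomial $p$
of parabolic degree two, with bounded coefficients, such that
$|u-p|\le C'(|z|^2+|t|)^{1+\nu/2}$.
\end{theorem}

\begin{theorem}[Brandt \cite{Br}; see also \cite{Lo}]\label{brandt}
Let $0<\nu<1$ and $\dot u-a^{ij}u_{ij}=k$, where $(a^{ij})$ is uniformly elliptic
and $a^{ij}(\cdot,t)$, $k(\cdot,t)$ are bounded in $C^\nu$ uniformly in $t$. Then
on the cylinder of half the size $u(\cdot,t)$ is bounded in $C^{2,\nu}$ uniformly
in $t$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main1}]
The first two estimates in (\ref{est}) are Theorem \ref{lower}. Since $\tau$ is
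arbitrary, at each step below we may use the previous bounds on a slightly longer
time interval. In a chart we have $C_5^{-1}I\le\tg\le C_5I$. For Hermitian $X$ put
\[
\mathcal G_0(X)=\min\big\{\tr(aX)-\log\det a-n:\ C_5^{-1}I\le a\le C_5I\big\}.
\]
Then $\mathcal G_0(\tg)=\log\det\tg$. Fix $(z_0,t_0)$. The operator
$\mathcal G(D^2u)=\mathcal G_0(g(z_0,t_0)+(u_{i\bar j}))$ is concave and uniformly
elliptic in the real Hessian. The function $u=\phi+\int_{t_0}^tf(z_0,s)\,ds$
satisfies
\[
|\dot u-\mathcal G(D^2u)|\le C\big(|z-z_0|^\alpha+|t-t_0|\big).
\]
Apply Theorem \ref{wang} at every $(z_0,t_0)$ with a fixed $\nu<\min(\nu_0,\alpha)$,
and restrict the result to $t=t_0$. This gives
$\|\phi(\cdot,t)\|_{C^{2,\nu}}\le C$.

To reach the exponent $\alpha$, write $\delta_\xi\phi=\phi(\cdot+\xi)-\phi$ for
small $\xi\ne0$. The function $w=|\xi|^{\nu-\alpha}\delta_\xi\phi$ is bounded and
solves
\[
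\dot w-a^{i\bar j}w_{i\bar j}
=|\xi|^{\nu-\alpha}\big(a^{i\bar j}\delta_\xi g_{i\bar j}-\delta_\xi f\big),\qquad
(a^{i\bar j})=\int_0^1(\tg+s\,\delta_\xi\tg)^{-1}ds .
\]
Since $[\delta_\xi f]_\nu\le2[f]_\alpha|\xi|^{\alpha-\nu}$, the coefficients and
the right side are bounded in $C^\nu$ at each time. By Theorem \ref{brandt},
$[D^2w(\cdot,t)]_\nu\le C$. Thus $|\delta_\xi\delta_\xi D^2\phi|\le C|\xi|^\alpha$.
As $\alpha<1$, this bound on second differences gives
$\|\phi(\cdot,t)\|_{C^{2,\alpha}}\le C$.

Finally let $t'-t=R^2$ be small. The function
$w=\phi(\cdot,t')-\phi(\cdot,t)=\int_t^{t'}(V-F)\,ds$ satisfies
$[w]_\alpha\le CR^2$ and $[D^2w]_\alpha\le C$. Interpolation on balls of radius $R$
gives
\[
|D^2w|\le C\big(R^{\alpha-2}[w]_\alpha+R^\alpha[D^2w]_\alpha\big)\le CR^\alpha .
\]
This is the required H\"older estimate in time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
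By \cite{BK} and Dini's theorem, there are smooth functions $\phi_{0,j}$ with
$\omega_0+\ddb\phi_{0,j}>0$ that converge uniformly to $\phi_0$. The map
$t\mapsto F(\cdot,t)$ is bounded and measurable with values in $C^0(M)$. So
mollifying in space and then in time gives smooth functions $F_j$ with
\[
\sup_{j,t}\|F_j(\cdot,t)\|_{C^\alpha(M)}<\infty,\qquad
\int_0^T\|(F_j-F)(\cdot,t)\|_{L^\infty}\,dt\to0 .
\]
Let $\phi_j$ be the solutions given by Theorem \ref{smooth}. By Lemma \ref{comp}
they converge uniformly on $M\times[0,T]$ to a function $\phi$. By Theorem
\ref{main1}, $\nabla^2\phi_j$ converges uniformly on each $M\times[\tau,T]$, and
the metrics stay uniformly positive there. Hence $\phi$ satisfies
(\ref{integrated}) and (\ref{est}), where the bound on $\dot\phi$ is read as a
Lipschitz bound in $t$. If $F\in C^{\alpha,\alpha/2}$, then so is $\dot\phi=V-F$.

If $\phi'$ is another solution, then (\ref{integrated}) shows that $\phi-\phi'$ is
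$C^1$ in $t$ for $t>0$, with derivative $\log(\tom^n/\tom'^n)$. By the maximum
principle, $\|(\phi-\phi')(\cdot,t)\|_{L^\infty}$ is nonincreasing on $(0,T]$. It
tends to $0$ as $t\to0$, so $\phi=\phi'$.
\end{proof}

\begin{example}\label{ex}
Let $M=\mathbb C/(\mathbb Z+\sqrt{-1}\mathbb Z)$, with $\omega_t=\omega$ flat. Let
$\varrho=c\exp(-1/\sin^2(\pi\operatorname{Re}z))$, where $c$ is chosen so that
$\varrho$ has mean value $1$. There is a smooth $\psi$ with
$\omega+\ddb\psi=\varrho\,\omega$. For $0\le t<1$ the function $\phi=t\psi$ solves
(\ref{flow}) with
\[
\phi_0=0,\qquad\tom=(1-t+t\varrho)\,\omega,\qquad F=\log(1-t+t\varrho)-\psi .
\]
We have $|\nabla\varrho|\le C\varrho(1+|\log\varrho|)^{3/2}$. Treating the sets
$\{\varrho\ge1-t\}$ and $\{\varrho\le1-t\}$ separately, we find
\[
\|F(\cdot,t)\|_{C^1(M)}\le C\big(1+|\log(1-t)|\big)^{3/2}.
\]
This belongs to $L^p(0,1)$ for every $p<\infty$, yet $\min_M\tom/\omega=1-t$ tends
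to $0$. Products with flat tori give the same example in every dimension.
\end{example}

\section{Appendix}

Here we prove the interpolation inequality and the properties of the disc averages
used above. We work in one of the charts fixed in Section 2.

\begin{lemma}\label{interp}
Let $0\le\beta<1$, $\Lambda\ge1$ and $R=\Lambda^{-1/(2-\beta)}$. Suppose that at
some time $\|\phi\|_{C^\beta(M)}\le C$ and $\lambda\le\Lambda$ on $M$. Then on
$\{|z|\le2\}$, at that time,
\[
|\nabla\phi|\le C\Lambda R,\qquad[\nabla\phi]_{1/2}\le C\Lambda R^{1/2}.
\]
\end{lemma}

\begin{proof}
Since $0<\lambda\le\Lambda$, we have $|\tr_\omega\ddb\phi|\le C\Lambda$. For
$|z_0|\le2$ define, on the unit ball,
\[
w(z)=\frac{\phi(z_0+Rz)-\phi(z_0)}{\Lambda R^2}.
\]
This function is bounded, because $\Lambda R^2=R^\beta$. It solves a uniformly
elliptic linear equation with Lipschitz coefficients and bounded right side. By the
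interior $W^{2,p}$ estimate and the Sobolev embedding \cite{GT}, $w$ is bounded in
$C^{1,1/2}$ on the ball of radius $\frac12$. Scaling back gives the gradient bound,
and the H\"older bound for points at distance less than $R/2$. For the other pairs
of points the H\"older bound follows from the gradient bound.
\end{proof}

\begin{lemma}\label{disc}
The function $H$ of (\ref{defN}) extends smoothly in $(y,r,e,\zeta,t)$ to $r=0$
and to $|\zeta|=1$, and $H=\tg_{e\bar e}(y)$ when $r=0$. Moreover,
\[
H\le C_0+C_0\max_{|z-y|\le2r}\lambda(z),\qquad
H\le C_0+C[\nabla\phi]_{1/2}\,r^{-1/2}\quad(r>0).
\]
\end{lemma}

\begin{proof}
Regard $x,r,e,t$ as parameters, and let $U$ solve
\[
U_{\zeta\bar\zeta}=-\phi_{e\bar e}(x+\zeta re)\ \text{ for }|\zeta|<1,\qquad
U=0\ \text{ for }|\zeta|=1 .
\]
Then $U$ is smooth on the closed disc, jointly with the parameters. It vanishes on
the boundary, so $U/(1-|\zeta|^2)$ is smooth as well. For $x=y-\zeta re$, the
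Poisson formula gives
\[
H=g_{e\bar e}(y)+\frac{U(\zeta)}{1-|\zeta|^2}.
\]
By the maximum principle, $U/(1-|\zeta|^2)$ lies between the minimum and the
maximum of $\phi_{e\bar e}$ on the disc $\{x+\eta re:|\eta|\le1\}$. This gives the
value at $r=0$ and the first inequality.

For the second, subtract from $\phi$ its first order Taylor polynomial at $y$. By
(\ref{moments}) this does not change $N$. Hence
\[
H\le C_0+C[\nabla\phi]_{1/2}\,\frac{r^{3/2}\,\E|u|^{3/2}}{sr^2}.
\]
Finally $s^{-1}\E|u|^{3/2}=\frac1{2\pi}\int_{|\eta|=1}|\eta-\zeta|^{-1/2}|d\eta|$
is bounded independently of $\zeta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D. G. Aronson and P. B\'enilan, \emph{R\'egularit\'e des solutions de
l'\'equation des milieux poreux dans $\mathbb R^N$}, C. R. Acad. Sci. Paris 288
(1979).

\bibitem{BT} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex
Monge-Amp\`ere equation}, Invent. Math. 37 (1976).

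\bibitem{BK} Z. B\l ocki and S. Ko\l odziej, \emph{On regularization of
plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. 135 (2007).

\bibitem{Br} A. Brandt, \emph{Interior Schauder estimates for parabolic
differential- (or difference-) equations via the maximum principle}, Israel J.
Math. 7 (1969).

\bibitem{Ca} H.-D. Cao, \emph{Deformation of K\"ahler metrics to K\"ahler-Einstein
metrics on compact K\"ahler manifolds}, Invent. Math. 81 (1985).

\bibitem{CH} X. Chen and W. He, \emph{The complex Monge-Amp\`ere equation on
compact K\"ahler manifolds}, Math. Ann. 354 (2012).

\bibitem{Ch1} J. Chu, \emph{The complex Monge-Amp\`ere equation on some compact
Hermitian manifolds}, Pacific J. Math. 276 (2015).

\bibitem{Ch2} J. Chu, \emph{$C^{2,\alpha}$ regularities and estimates for nonlinear
elliptic and parabolic equations in geometry}, Calc. Var. Partial Differential
Equations 55 (2016).

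\bibitem{CL} J. Chu and Y. Liu, \emph{Alternative proof of the gradient estimate
for complex Hessian equations}, arXiv:2609.33091.

\bibitem{Da} Q.-T. Dang, \emph{Pluripotential Chern-Ricci flows}, Indiana Univ.
Math. J. 73 (2024).

\bibitem{De} J.-P. Demailly, \emph{Regularization of closed positive currents of
type $(1,1)$ by the flow of a Chern connection}, in Contributions to Complex
Analysis and Analytic Geometry, Vieweg, 1994.

\bibitem{EGZ} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Weak solutions to
degenerate complex Monge-Amp\`ere flows II}, Adv. Math. 293 (2016).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, Springer, 2001.

\bibitem{Gi} M. Gill, \emph{Convergence of the parabolic complex Monge-Amp\`ere
equation on compact Hermitian manifolds}, Comm. Anal. Geom. 19 (2011).

\bibitem{GLZ} V. Guedj, C. H. Lu and A. Zeriahi, \emph{Pluripotential
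K\"ahler-Ricci flows}, Geom. Topol. 24 (2020).

\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{Regularizing properties of the twisted
K\"ahler-Ricci flow}, J. Reine Angew. Math. 729 (2017).

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear
second-order elliptic partial differential equations}, J. Differential Equations 83
(1990).

\bibitem{Ka} B. Kang, \emph{Weak solutions to the complex Monge-Amp\`ere flows on
compact K\"ahler manifolds: general measures on the right-hand side},
arXiv:2603.11882.

\bibitem{Ki} C. O. Kiselman, \emph{Attenuating the singularities of
plurisubharmonic functions}, Ann. Polon. Math. 60 (1994).

\bibitem{Lo} L. Lorenzi, \emph{Optimal Schauder estimates for parabolic problems
with data measurable with respect to time}, SIAM J. Math. Anal. 32 (2000).

\bibitem{SoT} J. Song and G. Tian, \emph{The K\"ahler-Ricci flow through
singularities}, Invent. Math. 207 (2017).

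\bibitem{SzT} G. Sz\'ekelyhidi and V. Tosatti, \emph{Regularity of weak solutions
of a complex Monge-Amp\`ere equation}, Anal. PDE 4 (2011).

\bibitem{TiW} G. Tian and X.-J. Wang, \emph{A priori estimates for fully nonlinear
parabolic equations}, Int. Math. Res. Not. (2013).

\bibitem{To} T. D. T\^o, \emph{Regularizing properties of complex Monge-Amp\`ere
flows II: Hermitian manifolds}, Math. Ann. 372 (2018).

\bibitem{TWWY} V. Tosatti, Y. Wang, B. Weinkove and X. Yang,
\emph{$C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and
almost complex geometry}, Calc. Var. Partial Differential Equations 54 (2015).

\bibitem{TW} V. Tosatti and B. Weinkove, \emph{On the evolution of a Hermitian
metric by its Chern-Ricci form}, J. Differential Geom. 99 (2015).

\bibitem{Wa} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic
equations II}, Comm. Pure Appl. Math. 45 (1992).

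\end{thebibliography}

\end{document}
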